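\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}

\title{Splitting subcritical Stein manifolds by a contact flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We give a proof of Cieliebak's splitting theorem~\cite{Ci} in which
the $h$-principles are replaced by one explicit contactomorphism.

\begin{theorem}\label{thm:main}
Up to deformation equivalence, all subcritical Stein manifolds and all
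subcritical Stein domains are split.
\end{theorem}

The dimension is arbitrary, and a manifold may have infinitely many
critical points. The terms have the following meaning.

{\em Stein. }A complex manifold $(W,J)$ is {\em Stein} if it carries a
function $\phi$ which is exhausting (proper and bounded below) and
plurisubharmonic (always in the strict sense). The regular sublevel
sets of such functions are the {\em Stein domains}.

{\em Subcritical. }This means that $\phi$ can be chosen Morse with all
indices less than $n=\dim_\C W$.

{\em Split. }The {\em split} manifolds are the products
$(V\times\C,J_0\times i)$ with $(V,J_0,\phi_0)$ Stein. The split
domains are the regular sublevel sets of $\phi_0+|z|^2$.

{\em Deformation equivalence. }A {\em Stein homotopy} is a family
$(J_t,\phi_t)$ in which no critical points escape to infinity. As
in~\cite{CE1}, this means that, after subdividing the parameter
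interval, there are regular values $c_1(t)<c_2(t)<\dots\to\infty$ of
$\phi_t$ depending smoothly on $t$. On a domain one asks instead that
the boundary remain a regular level set. {\em Deformation equivalence}
is Stein homotopy up to diffeomorphism.
\medskip

The proof in~\cite{Ci} is an induction over the handles of $W$. The
attaching sphere of a handle is moved smoothly from $\p(V\times\C)$
into $\p V$, and its framings are destabilized using homotopy groups
of orthogonal and unitary groups. It is then made isotropic by the
$h$-principle of~\cite{El1}, with an extra argument for $n=3$. Finally,
Eliashberg's uniqueness theorem for subcritical structures~\cite{El2}
identifies the result with $W$. Cieliebak and Eliashberg
\cite[Section~14.4]{CE1} prove the theorem for Weinstein manifolds,
and the induction is taken up again in~\cite{BC,AEN}. To our knowledge,
all these arguments rest on Gromov's $h$-principles for isotropic
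immersions and embeddings~\cite{Gr}.

We keep Cieliebak's induction and its first step, which pushes the
sphere off the skeleton. The rest of the inductive step comes from the
following example.

\begin{example}\label{ex}
Let $g:\Lambda\to(Y,\alpha)$ be an isotropic embedding into a closed
contact manifold, and $u:\Lambda\to\R$ any function. Let $\psi_x$ be
the contact flow of a time-dependent Hamiltonian $h:Y\times\R\to\R$.
Let each point $g(a)$ flow for time $u(a)$, and record the time and the
Hamiltonian:
$$
   p=\psi_{u(a)}(g(a)),\qquad x=u(a),\qquad y=h(p,x).
$$
This is an isotropic embedding into $(Y\times\R^2,\alpha-y\,dx)$.
Scaling $h$ and $u$ to zero moves it into $Y\times0$.
\end{example}

The point is that, after a perturbation, every subcritical attaching
sphere has this form. For dimension reasons its projection to
$Y\times\R$ is embedded, so its coordinate $y$ extends to a function
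$h$ on $Y\times\R$. The normal derivatives of $h$ are still free, and
they take care of the framing. This is a contact version of the
compression theorem of Rourke and Sanderson~\cite{RS}, from whom we
borrow the idea of straightening a normal vector field by a flow. The
lift of a contact isotopy to $Y\times\R^2$, formula~\eqref{eq:Psi}
below, is the standard suspension construction.

The sphere stays embedded, isotropic and framed throughout. So the
induction needs no $h$-principle, no stabilization of Legendrians and
no uniqueness theorem, and $n=3$ is not a special case. Besides Sard's
theorem, Gray's theorem and Weinstein's handles~\cite{We}, we quote one
deep result, the correspondence between Stein and Weinstein structures
(Theorem~\ref{thm:CE}). It has nothing to do with subcriticality or
splitting. As in~\cite{CE1}, it serves only to translate the Weinstein
statement into the Stein one.

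%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with standard material from~\cite{We,CE1}. In a {\em Weinstein
manifold} $(X,\lambda,\phi)$ the form $d\lambda$ is symplectic, and the
Liouville field $Z$, given by $i_Zd\lambda=\lambda$, is complete and
gradient-like for the exhausting Morse function $\phi$. We call $\phi$
a {\em Lyapunov function}. Domains and homotopies are defined as in the
Stein case, with birth-death points allowed in homotopies. A Stein
structure gives the Weinstein structure $(-d\phi\circ J,\phi)$, where
completeness is achieved by composing $\phi$ with a convex increasing
function whose slope tends to infinity.

\begin{theorem}[{\cite[Theorem~1.1 and Chapters~13, 15]{CE1}}; see
also~\cite{CE2}]\label{thm:CE}
(a) Let $(V,\lambda,\phi)$ be a Weinstein manifold. After composing
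$\phi$ with an increasing diffeomorphism of $\R$, there is a Stein
structure $(J,\phi)$ on $V$ whose Weinstein structure is homotopic to
$(\lambda,\phi)$ with fixed function $\phi$.

(b) Two Stein structures on a manifold or a domain are Stein homotopic
if their Weinstein structures are homotopic.
\end{theorem}

Let $X$ be of {\em finite type}, i.e.~with finitely many critical
points. Its {\em skeleton} $\Delta$ is the union of their stable
manifolds, which have dimension at most $\frac12\dim X$. The
trajectories of $Z$ in $X\setminus\Delta$ form a closed contact
manifold $\p X$ with symplectization $X\setminus\Delta$. Each section
of this symplectization bounds a compact domain, which we call a {\em
core domain}.

The {\em handle} $H_b$ of index $k$ is $\C^n$ with the Liouville form
$$
   \sum_{j=1}^n\bigl((1-b_j)x_j\,dy_j-b_jy_j\,dx_j\bigr),\qquad
   b_1,\dots,b_k<0<b_{k+1},\dots,b_n<1.
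$$
This form comes from the plurisubharmonic function
$\phi_b=\frac12\sum((1-b_j)x_j^2+b_jy_j^2)$. The factor $\C$ in
$V\times\C$ will always be $H_{1/2}$, with the form
$\frac12(x\,dy-y\,dx)$ and the function $|z|^2/4$. Let $r$ be the norm
of $(y_1,\dots,y_k)$ and $\rho$ the norm of the other coordinates. The
Liouville flow decreases $r$ and increases $\rho$, so $\{r>0\}$ is the
symplectization of $N=\{r=1\}$. The sphere $S=\{r=1,\rho=0\}$ is
isotropic in $N$.

An {\em attaching map} for $X^{2n}$ is a germ along $S$ of a
coorientation preserving contact embedding $e:N\to\p X$. An {\em
isotopy} of attaching maps is a smooth family of them, in which $b$ may
vary. For small $\eps$, let $U\subset H_b$ be the open set consisting
of $\{r=0\}$ and the trajectories through $N\cap\{\rho<\eps\}$. Then
$e$ lifts uniquely to an embedding $U\cap\{r>0\}\to X\setminus\Delta$
preserving the Liouville forms. Gluing $U$ to $X$ by this lift gives a
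finite type Weinstein manifold $X\cup_eH_b$, which does not depend on
$\eps$. It is the completion of the usual handle attachment, in which
$\{r\leq1,\rho\leq\eps/2\}$ is added to a core domain whose boundary
contains $N\cap\{\rho<\eps\}$. For $k=0$ it is a disjoint union.

A {\em framing} of an isotropic submanifold $\Lambda$ is a conformally
symplectic trivialization of $T\Lambda^\perp/T\Lambda$, where $\perp$
is the symplectic orthogonal in the contact hyperplanes $\xi$. The
factor $\C^{n-k}$ frames $S$, so every attaching map determines a
parametrized, framed isotropic sphere. We use three facts.

(H1) {\em Critical points are handles. }Let $c<c'$ be regular values
on a Weinstein manifold, and let $X\subset X'$ be the unions of the
trajectories meeting $\{\phi\leq c\}$ and $\{\phi\leq c'\}$. Suppose
that there is one critical point between the two levels, and that near
it $\lambda$ is the form of $H_b$. Then $X'=X\cup_eH_b$ for some $e$.
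Indeed, the local chart extends along the flow to $U$. The extension is
injective for small $\eps$ because $\phi$ increases along trajectories.
It maps $\{r=0\}$ onto the unstable manifold $X'\setminus X$, and the
rest of $U$ into $X\setminus\Delta$.

(H2) {\em Products. }Let $e_0$ attach $H_{b'}$ to $V^{2n-2}$. The
product of its lift with $\id_\C$ is the lift of an attaching map
$\hat e_0$ of the handle $H_{b'}\times\C=H_{(b',1/2)}$, and by
construction
$$
   (V\times\C)\cup_{\hat e_0}(H_{b'}\times\C)=(V\cup_{e_0}H_{b'})\times\C.
$$
The framed sphere of $\hat e_0$ is that of $e_0$ in
$\p V\subset\p(V\times\C)$, with the factor $\C$ added to the framing.

(H3) {\em Isotopy classes of attaching maps correspond bijectively to
isotopy classes of framed isotropic spheres. }This is the isotropic
neighbourhood theorem~\cite{We} with a parameter. A framed sphere
extends, with a contractible space of choices, to a germ of a smooth
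embedding of $N$ whose differential along $S$ preserves the cooriented
contact hyperplanes and their conformal symplectic structures. Rescale
the pulled back contact form to agree with that of $N$ along $S$,
interpolate linearly, and apply Gray's argument. This deforms the germ
to a contact one. The deformation fixes $S$, depends smoothly on
parameters, and is constant for germs that are already contact.
\medskip

In the next three lemmas, $V$ is a finite type Weinstein manifold of
dimension $2n-2$ with skeleton $\Delta$. We identify $\p V$ with the
boundary $(Y,\alpha)$ of a core domain. Every trajectory in
$(V\setminus\Delta)\times\C$ crosses $Y\times\C$ exactly once. Hence
$$
   \p(V\times\C)=(Y\times\C)\sqcup(\Delta\times S^1),
$$
with the contact form $\alpha+\frac12(x\,dy-y\,dx)$ on the first piece.
Applying the Reeb flow of $\alpha$ for time $xy/2$ changes this form to
$$
   \beta=\alpha-y\,dx,\qquad d\beta=d\alpha+dx\wedge dy.
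$$
This change of coordinates is the identity to first order along
$Y\times0$. Let $\pi:Y\times\R^2\to Y\times\R$ be the projection
forgetting $y$.

Let $\Lambda\subset\p(V\times\C)$ be a framed isotropic sphere of
dimension $d=k-1\leq n-2$. Isotopies of $\Lambda$ are always through
framed isotropic embeddings. Since $k<n$, the framing contains a vector
corresponding to $\p/\p x_n$. We call it the {\em marked vector}.

\begin{lemma}\label{lem:generic}
After a small isotopy, $\Lambda$ lies in $Y\times\R^2$, the map
$\pi|_\Lambda$ is an embedding, and $x|_\Lambda$ has finitely many
critical points.
\end{lemma}

\begin{proof}
Contact vector fields act infinitesimally transitively on points, on
pairs of distinct points, and on isotropic $d$-planes, as one sees in
Darboux charts by cutting off Hamiltonians. By Sard's theorem it is
therefore enough to count dimensions.

The strata of $\Delta\times S^1$ have codimension at least $n-1>d$, so
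a generic $\Lambda$ misses them. The isotropic $d$-planes containing
$\p_y$ have codimension $2n-2-d>d$, so $\pi|_\Lambda$ is generically an
immersion. The pairs of points with the same image under $\pi$ have
codimension $2n-2>2d$, so it is generically injective. Finally, the
isotropic $d$-planes on which $dx=-i_{\p_y}d\beta$ vanishes form a
closed submanifold of codimension $d$, which the tangent planes of a
generic $\Lambda$ meet finitely often.
\end{proof}

\begin{lemma}\label{lem:compress}
$\Lambda$ is isotopic to a framed sphere in $\{y=0\}$ whose marked
vector is $\p_x$.
\end{lemma}

\begin{proof}
Take $\Lambda$ as in Lemma~\ref{lem:generic}. We first represent the
marked vector by a section $\nu$ of $T\Lambda^\perp$ with $dx(\nu)=1$.
At a critical point of $x|_\Lambda$ we have
$\p_y\in T\Lambda^\perp\setminus T\Lambda$, so $dx$ descends to a
nonzero linear form on $T\Lambda^\perp/T\Lambda$. The group $U(n-k)$ is
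connected and transitive on the unit sphere. So we can rotate the
framing near these finitely many points until $dx$ is positive on the
marked vector at each of them. Choose any representative $\nu$. Adding
a large multiple of a gradient of $x|_\Lambda$ makes $dx(\nu)$ positive
everywhere, and rescaling the framing makes it equal to $1$.

Along $\Lambda$, the form $i_\nu d\beta$ takes the value $1$ on $\p_y$
and vanishes on $T\Lambda$. Thus $i_\nu d\beta=dy-\pi^*\eta$, where
$\eta$ is a field of covectors on $Y\times\R$ along the embedded
submanifold $\pi(\Lambda)$, and $\pi^*\eta=dy$ on $T\Lambda$. Hence
there is a function $h:Y\times\R\to\R$ with $h\circ\pi=y$ on $\Lambda$
and $dh=\eta$ along $\pi(\Lambda)$. Its graph $\Gamma=\{y=h\}$ contains
$\Lambda$, and
\begin{equation}\label{eq:char}
   T\Gamma\cap\xi=\nu^\perp\quad\text{along }\Lambda.
\end{equation}

Now regard $x$ as time. Let $\psi_x$, with $\psi_0=\id$, be the contact
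flow on the closed manifold $Y$ with Hamiltonian $h$. So
$\alpha(\p_x\psi_x(p))=h(\psi_x(p),x)$ and
$\psi_x^*\alpha=\kappa_x\alpha$ with $\kappa_x>0$. The diffeomorphism
\begin{equation}\label{eq:Psi}
   \Psi(p,x,y)=\bigl(\psi_x(p),\;x,\;\kappa_x(p)\,y+h(\psi_x(p),x)\bigr)
\end{equation}
of $Y\times\R^2$ is contact, because
$$
   \Psi^*\beta=\kappa\alpha+h\,dx-(\kappa y+h)\,dx=\kappa\beta.
$$
Replacing $h$ by $sh$, $s\in[0,1]$, connects it to the identity through
contactomorphisms.

The map $\Psi$ sends $\Gamma_0=\{y=0\}$ onto $\Gamma$, and
$T\Gamma_0\cap\xi=\p_x^\perp$. By~\eqref{eq:char}, $\Psi_*\p_x$ is a
multiple of $\nu$ along $\Lambda$. As $\Psi$ preserves $x$, it equals
$\nu$. So $\Psi^{-1}(\Lambda)$ is the required sphere.
\end{proof}

\begin{lemma}\label{lem:split}
Every attaching map of index $k<n$ for $V\times\C$ is isotopic to
$\hat e_0$ for some attaching map $e_0$ for $V$.
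\end{lemma}

\begin{proof}
For $k=0$ we only have to move $b_n$ to $1/2$. For $k>0$,
Lemma~\ref{lem:compress} brings the framed sphere into the form
$(g,u,0):S\to Y\times\R^2$ with marked vector $\p_x$. Since
$\beta=\alpha$ on $\{y=0\}$, we have $g^*\alpha=0$. Since the marked
vector is nowhere tangent to the sphere, $g$ is an immersion.

As $2d<2n-3=\dim Y$, a $C^1$-small deformation through isotropic
immersions makes $g$ an embedding. This is again Sard's theorem, with
the sheets of $g$ moved separately by local contact isotopies of $Y$.
The map $(g,u,0)$ remains an isotropic embedding during the
deformation. Next use the isotropic embeddings $(g,su,0)$, with $s$
going from $1$ to $0$. At all times $\p_x$ is orthogonal to the sphere
and not tangent to it, so we can carry the framing along with marked
vector $\p_x$.

The sphere now lies in $Y\times0$, and its symplectic normal bundle is
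$E\oplus\C$, where $E$ is the symplectic normal bundle of $g$ in $Y$.
Choose a compatible Hermitian structure on $E$. The Gram--Schmidt
process, started at the marked vector, deforms the framing to a unitary
one which still has marked vector $\p_x$. Such a framing is the sum of
a framing of $E$ and the standard framing of $\C$. The lemma follows
from (H2) and (H3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(W,J,\phi)$ be a subcritical Stein manifold. By a $C^2$-small
change near each critical point, we make $\phi$ quadratic there in
holomorphic coordinates and make the critical values distinct. We then
achieve completeness with a convex function that is affine near the
critical values. Diagonalizing the complex bilinear part of the Hessian
in a basis unitary for the Levi form, we get
$\phi=\phi_b+\mathrm{const}$ near each critical point, for some $b$.

Choose regular values $c_0<c_1<\dots\to\infty$, with $c_0<\min\phi$ and
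at most one critical point between consecutive levels. Let $W_j$ be the
union of the trajectories meeting $\{\phi\leq c_j\}$. We construct
finite type Weinstein manifolds $\emptyset=V_0\subset V_1\subset\cdots$
and smooth families $\emptyset=X_0^t\subset X_1^t\subset\cdots$,
$t\in[0,1]$, such that, as manifolds with Liouville forms,
$$
   X_j^0=W_j,\qquad X_j^1=V_j\times\C.
$$
If $W_j=W_{j-1}$, nothing changes. Otherwise $W_j=W_{j-1}\cup_eH_b$ by
(H1). Gray's theorem identifies all the contact manifolds
$\p X_{j-1}^t$ with $\p(V_{j-1}\times\C)$. So Lemma~\ref{lem:split}
gives a family of attaching maps $e^t$ for $X_{j-1}^t$ with $e^0=e$ and
$e^1=\hat e_0$. Put
$$
   X_j^t=X_{j-1}^t\cup_{e^t}H_{b(t)},\qquad V_j=V_{j-1}\cup_{e_0}H_{b'}.
$$
Then $X_j^1=V_j\times\C$ by (H2). No step alters the earlier ones, so
the unions $X^t=\bigcup X_j^t$ form a smooth family with complete
Liouville fields. It leads from $W$ to $V\times\C$, where
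$V=\bigcup V_j$.

To see that this is a Weinstein homotopy we have to supply the
functions. Exhaust $V$ by nested core domains of the $V_j$. The region
between two consecutive ones is a trivial or an elementary cobordism
for the Liouville field. So they are the sublevel sets
$\{\phi_V\leq c_j\}$ of a Lyapunov function $\phi_V$
(cf.~\cite[\S\S3--4]{Mi}). Put $\phi^0=\phi$ and
$\phi^1=\phi_V+|z|^2/4$, and let $D_j^t=\{\phi^t\leq c_j\}$ for
$t=0,1$. Sections of a symplectization form a convex set, so these
domains extend inductively to smooth families of core domains
$D_j^t\subset X_j^t$ with $D_{j-1}^t\subset\mathrm{int}\,D_j^t$.
Replace $D_j^t$ by its image under the Liouville flow for time
$jt(1-t)$. Then the $D_j^t$ exhaust $X^t$ for every $t$. Lyapunov
functions also form a convex set, so $\phi^0$ and $\phi^1$ extend, one
cobordism at a time, to a smooth family of Lyapunov functions $\phi^t$
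with $\{\phi^t\leq c_j\}=D_j^t$ and regular values $c_j$. The flow of a
lift of $\p/\p t$ tangent to the hypersurfaces $\bigcup_t\p D_j^t$
identifies all the $X^t$ with $W$. Thus, up to a diffeomorphism, $W$ is
Weinstein homotopic to $V\times\C$.

By Theorem~\ref{thm:CE}(a), $V$ is Weinstein homotopic to a Stein
manifold $(V,J_0,\phi_0)$. The product of this homotopy with $\C$ is a
Weinstein homotopy, since adding $|z|^2/4$ does not change the critical
values. By Theorem~\ref{thm:CE}(b), $(W,J)$ is deformation equivalent
to $(V\times\C,J_0\times i)$.

For a subcritical Stein domain $\{\phi\leq c\}$, apply the same
construction to its Weinstein completion, with $c=c_m$ for some $m$.
The domains $D_m^t$ form a Weinstein homotopy from the given domain to
$\{\phi_V+|z|^2/4\leq c\}$. Theorem~\ref{thm:CE}(a) only reparametrizes
$\phi_V$, so this homotopy continues to a regular sublevel set of
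$\phi_0+|z|^2/4$. After rescaling $z$ this is a split Stein domain, and
Theorem~\ref{thm:CE}(b) for domains completes the proof.
\end{proof}

\end{document}
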